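\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{The sharp boundary regularity for continuity in PMC Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Simon proved that the generalized solution of the non-parametric least area problem extends continuously to $C^4$ portions of the boundary which have negative mean curvature. Lancaster and Melin showed that continuity can fail at a nonconvex corner. We determine how much boundary regularity is needed when the mean curvature is uniformly negative. In the plane, $C^1$ is enough. In dimensions $n\ge3$, for a concave modulus of continuity $\omega(r)=o(\sqrt r)$, the class $C^{1,\omega}$ is enough if and only if $\int_0^1 dr/\sqrt{r\omega(r)}=\infty$. In particular, $C^{1,1}$ is enough, while a discontinuity can occur on the boundary of a uniformly convex hole which has no corner and is of class $C^{1,\alpha}$ for every $\alpha<1$. The results hold for prescribed mean curvature equations.
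\end{abstract}

\noindent keywords: Prescribed mean curvature, boundary continuity, obstacle problem.

\noindent 2020 MSC: Primary 35J93, 35J67 (Secondary 35R35, 53A10)

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^n$, $n\ge2$. Let $H\in C^2(\R^n\times\R)$ be nondecreasing in its last variable and satisfy $|H|\le\lambda$ for some $\lambda>0$. Given $\phi\in L^\infty(\partial\Omega)$, we study the Dirichlet problem
\begin{equation}\label{PMC}
\dv(Tf)=H(x,f)\quad\text{in }\Omega,\qquad f=\phi\quad\text{on }\partial\Omega,
\end{equation}
where $Tf=\nabla f/\sqrt{1+|\nabla f|^2}$. By a \emph{variational solution} we mean a function $f\in C^2(\Omega)\cap L^\infty(\Omega)$ which minimizes
\[
J(g)=\int_\Omega\sqrt{1+|Dg|^2}+\int_\Omega\int_0^{g}H(x,t)\,dt\,dx+\int_{\partial\Omega}|g-\phi|\,d\mathcal H^{n-1}
\]
over $BV(\Omega)$. It satisfies the differential equation, but it need not take the boundary values. Let $\Lambda$ be the mean curvature of $\partial\Omega$ with respect to the interior normal. Two facts are classical (\cite{Gerhardt,Giusti76,Miranda74}).
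\begin{itemize}
\item[(A)] If $\Omega$ lies in a ball of radius less than $n/\lambda$, then a variational solution exists.
\item[(B)] If $\partial\Omega$ is $C^2$ near $P$, $(n-1)\Lambda(P)>\lambda$ and $\phi$ is continuous near $P$, then $f(x)\to\phi(P)$ as $x\to P$.
\end{itemize}

Simon (\cite{Simon76}) discovered that, for $H\equiv0$ and Lipschitz $\phi$, the solution also extends continuously to any $C^4$ portion of $\partial\Omega$ on which $\Lambda<0$. Refinements and extensions to nonzero $H$ appear in \cite{Bourni,LauLin,Lin}. For $n=2$, Entekhabi and Lancaster (\cite{EL}) obtained continuity for $C^{2,\alpha}$ boundaries with $\Lambda<-|H|$ and continuous data. At points where $\Lambda$ vanishes, continuity can fail even for smooth planar domains (\cite{Simon82,Williams}), although De Lellis, De Philippis and Figalli (\cite{DDF}) have recently shown that it holds for analytic planar domains and data.

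In the other direction, Lancaster and Melin (\cite[Theorem 1]{LM}) constructed, for each $n\ge2$, a problem whose solution is discontinuous at a point $P$, although $\partial\Omega\setminus\{P\}$ is smooth, $\Lambda<0$ near $P$ and $\Lambda^*(P)=-\infty$. Here the generalized mean curvature $\Lambda^*(x)$ (cf.\ \cite{Serrin}) is the supremum of the mean curvatures at $x$, with respect to the normal pointing toward $\Omega$, of the $C^2$ hypersurfaces through $x$ which do not meet $\Omega$ near $x$. It equals $-\infty$ if there is no such hypersurface, and it equals $\Lambda$ where $\partial\Omega$ is $C^2$. In \cite{LM} the point $P$ is a nonconvex corner, so the boundary is only Lipschitz.

Is a corner necessary, and where between Lipschitz and $C^4$ does Simon's theorem begin to hold? We call $\omega:[0,\infty)\to[0,\infty)$ a \emph{modulus} if it is continuous, concave and vanishes only at $0$. Then $\omega$ is nondecreasing and $\omega(r)/r$ is nonincreasing. A function or a boundary is of class $C^{1,\omega}$ if its gradient or its normal locally has a multiple of $\omega$ as a modulus of continuity. Set
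\[
I(\omega)=\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}.
\]
Our first theorem removes the corner when $n\ge 3$.

\begin{thm}\label{T1}
Let $n\ge3$, let $\lambda,\kappa>0$ and let $\omega$ be a modulus with $I(\omega)<\infty$. Then there are a bounded $C^\infty$ domain $\Omega_0\subset\R^n$, a convex body $K\subset\Omega_0$ and a point $P\in\partial K$ such that the domain $\Omega=\Omega_0\setminus K$ has these properties:
\begin{itemize}
\item[(i)] $\partial\Omega$ is of class $C^{1,\omega}$ and $\partial\Omega\setminus\{P\}$ is of class $C^\infty$;
\item[(ii)] the principal curvatures of $K$ are at least $\kappa$, and hence $\Lambda\le-\kappa$, on $\partial K\setminus\{P\}$;
\item[(iii)] $\Lambda^*(P)=-\infty$.
\end{itemize}
Let $\phi\in C^\infty(\R^n)$ equal $0$ on $\partial\Omega_0$ and $2$ on $\partial K$. Then, for every $H$ as above, a variational solution $f$ of (\ref{PMC}) exists, $f\in C^0(\overline\Omega\setminus\{P\})$, $f\le1<\phi$ on $\partial K\setminus\{P\}$, and $f$ has no limit at $P$.
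\end{thm}

The second theorem shows that the hypotheses on $n$ and on $I(\omega)$ are sharp.

\begin{thm}\label{T2}
Let $f$ be a variational solution of (\ref{PMC}) and let $\phi$ be continuous at $P\in\partial\Omega$. Suppose there is a constant $\kappa$ such that
\begin{equation}\label{curv}
(n-1)\Lambda^*(x)\le-\kappa<-|H(P,t)|
\end{equation}
for all $t\in\R$ and all $x$ in a neighborhood of $P$ in $\partial\Omega$. Suppose also that either
\begin{itemize}
\item[(a)] $n\ge3$ and $\partial\Omega$ is $C^{1,\omega}$ near $P$, where $\omega$ is a modulus with $\omega(r)=o(\sqrt r)$ as $r\to0$ and $I(\omega)=\infty$, or
\item[(b)] $n=2$ and $\partial\Omega$ is $C^1$ near $P$.
\end{itemize}
Then $f$ extends continuously to $\Omega\cup\{P\}$.
\end{thm}

For example, let $n\ge3$ and $\omega(r)=r\log^p(1/r)$ for small $r$, with $p\ge0$. Under (\ref{curv}), Simon's continuity theorem holds for $C^{1,\omega}$ boundaries exactly when $p\le2$. Thus it holds for $C^{1,1}$ boundaries and fails for a boundary which is $C^{1,\alpha}$ for all $\alpha<1$. The condition $\omega(r)=o(\sqrt r)$ in (a) excludes only very irregular moduli; see \S\ref{Last}.

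Several of our tools come from earlier work. The use of a thin shell to hold the solution down near $P$ is taken from \cite{LM}. The reduction to an obstacle problem is due to Lau and Lin (\cite{LauLin,Lin}); for the regularity of this problem with $C^1$ or $C^{1,\alpha}$ obstacles, see \cite{Bourni,Miranda71}. Lemma \ref{Est} follows Caffarelli and Kinderlehrer (\cite{CK}), and localization by paraboloids is a standard device from \cite{Caffarelli}. The new ingredients are the obstacle and the barrier of Lemma \ref{Plane} and \S\ref{Example}, and the sliding family (\ref{Family}).

\section{A Linear Model}

This section explains our procedure and is not used in the proofs. Near a point where $f<\phi$, write $\Omega=\{x_n>\psi(x')\}$. The graph of $f$, together with the vertical wall above it, is a sideways graph $x_n=u(x',t)$ with $u\ge\psi$. To first approximation, $u$ is harmonic where $u>\psi$. A discontinuity of $f$ at the origin means that the free boundary of this obstacle problem contains a segment of the $t$-axis.

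Let $n=3$ and $1<p<\beta<2$. In polar coordinates for $x'$, set
\[
\Gamma=\{|\theta|<\pi/(2\beta)\},\qquad h=r^\beta\cos\beta\theta,\qquad \psi=-r^2-\dist(x',\Gamma)^p .
\]
Over $\Gamma$ the obstacle is negligible compared with the harmonic function $h$, while beside $\Gamma$ it falls away much faster than $h$. One therefore expects solutions which behave like $a(t)h(x')$ over $\Gamma$, with $a$ positive and decreasing. These keep the origin on the free boundary for a whole interval of heights.

In the borderline case $h$ has size $A(r)r^2$, with $A$ slowly varying, and the curvature of the obstacle is at most $M(r)=\omega(r)/r$. On each dyadic scale, the concavity of the obstacle over $\Gamma$ changes the amplitude by a relative amount $1/A$. The rounding of the obstacle along $\partial\Gamma$ changes it by a relative amount $A/M$. The best choice is $A=\sqrt M$, and these changes are then summable exactly when $I(\omega)<\infty$.

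\section{Lemmata}

Let $f$ be a variational solution, let $\Sigma\subset\Omega\times\R$ be its graph, and set
\[
\cK=(\R^n\setminus\Omega)\times\R,\qquad E=\cK\cup\{(x,t):x\in\Omega,\ t<f(x)\}.
\]
We call a bounded open set $O\subset\R^{n+1}$ \emph{admissible} if $t<\phi(x)$ whenever $(x,t)\in O$ and $x\in\partial\Omega$. The first lemma is well known (\cite{LauLin,Lin}).

\begin{lem}\label{Min}
If $O$ is admissible, $F\supset\cK$ and $F\triangle E\Subset O$, then
\[
\Per(E;O)+\int_{E\cap O}H\le \Per(F;O)+\int_{F\cap O}H .
\]
\end{lem}

\noindent{\bf Proof:} Set $g(x)=\int_\R(\chi_F(x,t)-\chi_{\{t<0\}})\,dt$. By \cite[Lemma 14.7]{GiustiBook}, $\int_\Omega\sqrt{1+|Dg|^2}\le\Per(F;\Omega\times\R)$. Since $H$ is nondecreasing in $t$, $\int_0^gH\,dt\le\int_\R(\chi_F-\chi_{\{t<0\}})H\,dt$. On $\partial\Omega$, the traces from inside satisfy $|g-\phi|\le\int_\R|\chi_F-\chi_{\{t<\phi\}}|\,dt$. All three inequalities are equalities when $F=E$. In $O$ the last integrand is $1-\chi_F$, and its integral over $O\cap\partial\cK$ is $\Per(F;O\cap\partial\cK)$. The lemma now follows from $J(f)\le J(g)$. \qed

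\begin{lem}\label{Comp}
Let $U\subset\R^{n+1}$ be open and $F\in C^2(U)$.
\begin{itemize}
\item[(i)] At a local maximum of $F|_\Sigma$, the vector $\nabla F$ is parallel to the unit normal $\nu$ of $\Sigma$ and $\Delta F-D^2F(\nu,\nu)\le\lambda|\nabla F|$.
\item[(ii)] Suppose $\nabla F\ne0$ in $U$ and set $V=\{(x,t)\in U: x\in\Omega,\ t>f(x),\ F(x,t)<0\}$. If $V\Subset U\cap O$ for an admissible $O$ and $\dv(\nabla F/|\nabla F|)<-\lambda$ in $V$, then $V=\emptyset$.
\end{itemize}
\end{lem}

\noindent{\bf Proof:} Part (i) follows from $\Delta_\Sigma F\le0$, since the mean curvature vector of $\Sigma$ has length at most $\lambda$. In (ii), replacing $E$ by $E\cup V$ removes the part of $\partial^*V$ which lies in $\partial^*E$. It adds the rest of $\partial^*V$, on which the exterior normal is $\nabla F/|\nabla F|$. The divergence theorem gives
\[
\Per(E\cup V;O)-\Per(E;O)\le\int_V\dv(\nabla F/|\nabla F|).
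\]
If the open set $V$ is nonempty, this contradicts Lemma \ref{Min}. \qed
\vspace{3mm}

Suppose now that $\partial\Omega$ is $C^1$ near $P$, $\phi$ is continuous at $P$ and $f$ has no limit at $P$. Choose $t_0\ne\phi(P)$ strictly between the lower and upper limits of $f$ at $P$. Replacing $f,\phi,H$ by $-f,-\phi,-H(x,-t)$ if necessary, we may assume $t_0<\phi(P)$. We choose coordinates such that $t_0=0$, $P=0$ and $\Omega=\{x_n>\psi(x')\}$ near $P$, with $\nabla\psi(0)=0$. We write $X=(x',t)\in\R^n$, regard $\psi$ as a function of $X$, and let $B_R=\{|X|<R\}$.

\begin{lem}\label{Graph}
In this situation there are $R>0$ and $u\in C^1(B_R)$ such that, with $w=u-\psi$ and $D=\{w>0\}$,
\begin{itemize}
\item[(i)] $w\ge0$, $w$ is nonincreasing in $t$, $w(0,t)=0$ for $|t|<R$, and $0\in\overline D$;
\item[(ii)] $u\in C^3(D)$, and $u_t<0$ and $\dv(Tu)=H(x',u,t)$ in $D$;
\item[(iii)] $\dv(Tu)\le H(x',u,t)$ weakly in $B_R$.
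\end{itemize}
\end{lem}

\noindent{\bf Proof:} A small ball $O$ about $0\in\R^{n+1}$ is admissible. Let $S$ be the support of $|D\chi_E|$ in $O$ and let $S_0=S\cap\partial\cK$, so that $S\setminus S_0=\Sigma\cap O$. By the intermediate value theorem,
\begin{equation}\label{segment}
(P,t)\in\overline\Sigma\cap S_0\quad\text{for all small }|t|.
\end{equation}

Let $B\subset O$ be a ball of radius $r$ and let $F\triangle E\Subset B$. The normal of $\partial\cK$ oscillates by $o(1)$ in $B$ as $r\to0$. The divergence theorem for a constant vector field on $\cK\setminus F$ therefore gives $\Per(F\cup\cK;B)\le(1+o(1))\Per(F;B)$. The isoperimetric inequality gives $|E\triangle F|\le Cr(\Per(E;B)+\Per(F;B))$. Applying Lemma \ref{Min} to $F\cup\cK$, we obtain
\[
\Per(E;B)\le(1+o(1))\Per(F;B).
\]
We use the density bounds and the compactness theorem for such quasi minimizers (\cite{AP}) in the following form. If $Z_k\in S_0$, $Z_k\to Z\in O$ and $r_k\to0$, then a subsequence of $(E-Z_k)/r_k$ converges to a set $E_\infty$ of least perimeter in $\R^{n+1}$, the perimeter measures converge, and their supports converge locally in Hausdorff distance.

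Now $0\in\partial E_\infty$, and $E_\infty$ contains the tangent half-space $\Pi$ of $\cK$ at $Z$. A tangent cone of $E_\infty$ at infinity also contains $\Pi$, so it equals $\Pi$ (\cite[Theorem 15.5]{GiustiBook}). By the monotonicity formula, $E_\infty=\Pi$. Thus $S$ is tangent to $\partial\cK$ at every point of $S_0$.

Next let $Y_k\in\Sigma$ and $Y_k\to Z\in S_0$. Let $Z_k$ be a point of $S_0$ nearest to $Y_k$ and set $r_k=|Y_k-Z_k|$. In the ball of radius $r_k$ about $Y_k$, the set $S$ is a smooth surface with bounded mean curvature. The convergence above and Allard's regularity theorem (\cite{Allard}) show that the exterior normal of $E$ at $Y_k$ tends to that of $\cK$ at $Z$.

Consequently, if $R$ is small and $X\in B_R$, the function $x_n\mapsto f(x',x_n)-t$ on $(\psi(x'),R]$ is negative at $x_n=R$ and has negative derivative at each of its zeros. It therefore has at most one zero. Let $u(X)$ be this zero, or $\psi(x')$ if there is none. Since $f\in C^3(\Omega)$, the implicit function theorem shows that $D$ is open, $u\in C^3(D)$ and $u_t=1/f_{x_n}<0$ in $D$. The continuity of $f$ in $\Omega$ shows that $u$ is continuous at points outside $D$.

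Hence $E$ is locally the subgraph of $u$, and $S$ is its graph. The two preceding paragraphs give $u\in C^1$. Part (i) follows from (\ref{segment}) and the nesting of the sets $\{f>t\}$. The equation and the inequality follow by taking variations of $u$ in Lemma \ref{Min}. \qed

\begin{lem}\label{Est}
In Lemma \ref{Graph}, suppose $\psi\in C^{1,\omega}$ and set $d=d(X)=\dist(X,\{w=0\})\le|x'|$. Then $u\in C^{1,\omega}$ near $0$ and, for $X\in D$ near $0$,
\begin{equation}\label{est}
w\le Cd\,\omega(d),\quad |\nabla w|\le C\omega(d),\quad |D^2u|\le C\frac{\omega(d)}{d},\quad |D^3u|\le C\frac{\omega(d)}{d^2}.
\end{equation}
\end{lem}

\noindent{\bf Proof:} Let $w(Y)=0$ and let $l$ be the affine function tangent to $\psi$ at $Y$. For small $r$ we have $|\psi-l|\le k:=Cr\omega(r)$ in $B_{4r}(Y)$. There $z=u-l+k$ is nonnegative, $z(Y)=k$, and $z\le2k$ outside $D$.

Write $Tu-Tl=\mathcal A\nabla z$, with $\mathcal A$ bounded and uniformly elliptic. By Lemma \ref{Graph}, $\dv(\mathcal A\nabla z)\le\lambda$ and $\dv(\mathcal A\nabla(z-2k)^+)\ge-\lambda$. The weak Harnack inequality for $z$ and the local maximum principle for $(z-2k)^+$ (\cite[Theorems 8.18 and 8.17]{GT}) give $\sup_{B_r(Y)}z\le C(k+r^2)$. Since $r\le C\omega(r)$, we obtain $|u-l|\le Cr\omega(r)$ in $B_r(Y)$.

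Given $X\in D$, choose $Y$ with $|X-Y|=d$ and take $r=2d$. The interior gradient and Schauder estimates for $u-l$ in $B_d(X)$ give (\ref{est}).

Finally let $|X-X'|=r$, with $d(X)\ge d(X')$. If $r\le d(X)/2$, the bound for $D^2u$ gives $|\nabla u(X)-\nabla u(X')|\le C\omega(r)$. Otherwise the same conclusion follows from the bound for $\nabla w$, which vanishes outside $D$. \qed
\vspace{3mm}

The last lemma supplies the functions from which our example is built. For $y\in\R^2$ we write $y=r(\cos\theta,\sin\theta)$, $|\theta|\le\pi$, and $s=\log(1/r)$.

\begin{lem}\label{Plane}
Suppose $I(\omega)<\infty$. There are a smooth, increasing, positive function $A(s)$, a compactly supported $h\in C^1(\R^2)\cap C^\infty(\R^2\setminus\{0\})$, a convex Lipschitz function $\Psi_0\in C^{1,\omega}(\R^2)$ and constants $r_1,C_0>0$ with the following properties, where
\[
\Gamma=\{y: 0<r<r_1,\ |\theta|<\pi/3,\ h(y)>0\}.
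\]
\begin{itemize}
\item[(i)] $A(s)\to\infty$ as $s\to\infty$, $\int_1^\infty ds/A<\infty$, and $A\le Cs^{3/2}$ and $A'\le CA/s$ for $s\ge1$.
\item[(ii)] $\Delta h\le C$ in $\R^2$. For $0<r<r_1$ we have $|D^jh|\le Cr^{2-j}A$ for $j=0,1,2$, and $h=Ar^2$ at $\theta=0$, $h<0$ at $|\theta|=\pi/3$, $h=-Ar^2$ at $\theta=\pi/2$.
\item[(iii)] Uniformly in $\Gamma$, as $r\to0$,
\[
\Delta h=o(1),\qquad \frac{h}{Ar^2}=\cos2\theta+o(1),\qquad rh_r=(2+o(1))h+o(r^2).
\]
\item[(iv)] $\Psi_0\ge\Psi_0(0)=0$ and $\Psi_0\ge-h-C_0r^2$ in $\R^2$, while $\Psi_0\le C_0r^2$ in $\Gamma$.
\end{itemize}
\end{lem}

\noindent{\bf Proof:} The function $m(s)=(e^s\omega(e^{-s}))^{1/2}$ is nondecreasing and $\int_0^\infty ds/m=I(\omega)$. Hence $\sum_k2^k/m(2^k)<\infty$. Define $A$ by
\[
\frac1{A(s)}=\sum_{k=0}^\infty\frac{6}{m(2^k)}\,(1+2^{-k}s)^{-3/2}.
\]
Termwise integration shows that $1/A$ is integrable. The term $k=0$ gives $A\le Cs^{3/2}$ for $s\ge1$. The term with $2^k\le s<2^{k+1}$ and termwise differentiation give, respectively,
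\begin{equation}\label{symbol}
A(s)\le m(s)\quad\text{and}\quad |A^{(j)}(s)|\le C_js^{-j}A(s)\qquad(s\ge1).
\end{equation}
This proves (i). It also shows that $A''$, $A'''$ and $(A')^2/A$ tend to $0$.

The $2\pi$-periodic extension $Y_0$ of $\theta\sin2\theta$, $|\theta|\le\pi$, satisfies $Y_0''+4Y_0=4\cos2\theta-4\pi\delta_\pi$. Convolve it with a smooth even kernel $k\ge0$ of small support with $\int k(\theta)\cos2\theta\,d\theta=1$, and subtract a multiple of $\cos2\theta$. We obtain a smooth, even, periodic function $Y$ such that
\[
Y''+4Y\le4\cos2\theta,\qquad Y=\theta\sin2\theta\ \text{ for }|\theta|\le\pi/2 .
\]
Set $q=A(s)\cos2\theta+A'(s)Y(\theta)$. Let $h=r^2q$ for $r\le1/4$, and cut it off smoothly for larger $r$. For small $r$,
\[
\Delta h=4q-4q_s+q_{ss}+q_{\theta\theta}=A'(Y''+4Y-4\cos2\theta)+o(1),
\]
\[
rh_r=(2-A'/A)h+r^2\bigl((A')^2/A-A''\bigr)Y .
\]
Parts (ii) and (iii) follow if $r_1=e^{-s_1}$ is small.

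Set $\theta_s=\frac\pi4+\frac{\pi A'(s)}{8A(s)}$. By (\ref{symbol}), $q(s,\theta_s)=O(A/s^2)$ and $q_\theta=-2A(\sin2\theta+O(1/s))$. Hence
\begin{equation}\label{opening}
|\theta|\le\theta_s+Cs^{-2}\quad\text{in }\Gamma .
\end{equation}
If $q<0$, then $\pi/4<|\theta|<3\pi/4+o(1)$. At such a point, either $|\theta|\le\theta_s$ and $-q\le C$, or
\begin{equation}\label{outside}
-q\le C+(2+o(1))A\,(|\theta|-\theta_s)\le C+4A\sin(|\theta|-\theta_s).
\end{equation}

For $\sigma\ge s_1$ consider the affine functions
\[
l_\sigma^\pm(y)=4e^{-\sigma}A(\sigma)\,r\sin(\pm\theta-\theta_\sigma)-e^{-2\sigma}.
\]
Let $\Psi_1$ be the supremum of $0$ and all the $l_\sigma^\pm$. It is convex and Lipschitz and vanishes at $0$. We have $|\theta_s-\theta_\sigma|\le C|s-\sigma|/(s\sigma)$, $A(\sigma)\le C\sigma^2$ and $\sigma/s\le1+|s-\sigma|$. So (\ref{opening}) gives, for $y\in\Gamma$,
\[
l_\sigma^\pm(y)\le r^2\left(Ce^{s-\sigma}(1+|s-\sigma|)^2-e^{2(s-\sigma)}\right)\le Cr^2 .
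\]
Finally set
\[
W(y)=\int_0^{|y|}\omega,\qquad \Psi_0(y)=\min_{z\in\R^2}\{\Psi_1(z)+W(y-z)\}.
\]
Then $\Psi_0$ is convex and Lipschitz and $0\le\Psi_0\le\Psi_1$, which gives the upper bound in (iv). Since $\nabla W$ has modulus of continuity $3\omega$,
\[
0\le\Psi_0(y+z)+\Psi_0(y-z)-2\Psi_0(y)\le C|z|\,\omega(|z|).
\]
As $\Psi_0$ is convex, this implies $\Psi_0\in C^{1,\omega}$.

The slope of $l_\sigma^\pm$ is $p=4e^{-\sigma}A(\sigma)$. We may assume $A(s_1)\ge4$, so that $\rho=4e^{-\sigma}/A(\sigma)\le e^{-\sigma}$. By (\ref{symbol}), $\omega(\rho)\ge\rho\,m(\sigma)^2\ge p$. Thus $p|z|-W(z)\le p\rho=16e^{-2\sigma}$ for all $z$, and so $\Psi_0\ge l_\sigma^\pm-16e^{-2\sigma}$. Taking $\sigma=s$ and using (\ref{outside}), we get $\Psi_0\ge-h-C_0r^2$ for $r<r_1$. For $r\ge r_1$ this holds with a larger $C_0$, because $h$ is bounded. \qed

\section{The $n$-dimensional case}

Throughout this section $n\ge3$. We prove Theorem \ref{T1} in \S\ref{Example} and Theorem \ref{T2}(a) in \S\ref{Cont}. The second proof does not use the first.

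\subsection{One point of discontinuity}\label{Example}

We choose a large number $N$, which determines $K$. We then choose a small radius $r_0$, which determines a lower barrier. Last, we choose the thickness $\epsilon$ of $\Omega$ at $P=0$. The discontinuity will follow from (\ref{low}) and (\ref{high}). We write $x=(x',x_n)$ and $y=(x_1,x_2)$, and use the notation of Lemma \ref{Plane}.

\medskip\noindent{\bf The domain.} Let $k$ be a radial mollifier on $\R^2$ and set
\[
\Psi(x)=\int_{\R^2}\Psi_0(y+|x|^2\xi)\,k(\xi)\,d\xi .
\]
The function $(y,a)\mapsto\int\Psi_0(y+a\xi)k(\xi)\,d\xi$ is convex, even in $a$ and smooth for $a\ne0$. In particular it is nondecreasing in $a\ge0$. Hence $\Psi$ is convex and $C^\infty$ outside the origin. It is also of class $C^{1,\omega}$ and, after increasing $C_0$,
\[
\Psi_0(y)\le\Psi(x)\le\Psi_0(y)+C_0|x|^2 .
\]
For $\delta>0$ let $h_\delta$ be the mollification of $h$ at a radius $\delta'\le\delta$ so small that $|h_\delta-h|\le\delta/4$. Lemma \ref{Plane}(i),(ii) give
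\begin{equation}\label{moll}
\Delta h_\delta\le C,\qquad|\nabla h_\delta|\le C(r+\delta')^{3/4},\qquad|D^2h_\delta|\le C(r+\delta')^{-1/4}.
\end{equation}
For $0<\epsilon\le N^{-2}$ define
\[
G(x)=x_n+(N+C_0)|x|^2+\Psi(x),\qquad G_\epsilon(x)=x_n+N|x|^2-h_\epsilon(y)-\epsilon,
\]
and set $K=\{G\le0\}$, $\Omega_0=\{G_\epsilon<0\}$ and $\Omega=\Omega_0\setminus K$. By Lemma \ref{Plane}(iv),
\begin{equation}\label{inside}
x_n+N|x|^2-h(y)\le0\quad\text{on }K,
\end{equation}
so $K\subset\Omega_0$.

On $\Omega_0$ we have $|x|\le C/N$. As $N\to\infty$, both $NG(x/N)$ and $NG_\epsilon(x/N)$ tend to $x_n+|x|^2$ in $C^1_{loc}$, uniformly in $\epsilon$. Thus, for large $N$, the sets $NK$ and $N\Omega_0$ are small $C^1$ perturbations of the same ball, $\Omega$ is connected, and
\[
\tfrac12\le|\nabla G|,|\nabla G_\epsilon|\le2,\qquad 0\le G\le\tfrac12\qquad\text{on }\overline\Omega .
\]
This gives (i). The principal curvatures of $K$ are at least $N$ away from $P$, which gives (ii).

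If $x\in\overline\Omega$, $\delta\le\epsilon$ and $\xi\in\R^2$ satisfies $|\xi|\le4(2Nr+|\nabla h_\delta(y)|)$, then (\ref{moll}) gives
\begin{equation}\label{trace}
\Delta h_\delta-D^2h_\delta(\xi,\xi)\le C+CN^2r^{7/4}\le CN^{1/4}.
\end{equation}
Take for $\xi$ the first two components of $\nabla G_\epsilon/|\nabla G_\epsilon|$ or of $TG_\epsilon$. For large $N$ we obtain
\begin{equation}\label{outer}
(n-1)\Lambda>\lambda\ \text{ on }\partial\Omega_0,\qquad \dv(TG_\epsilon)>\lambda\ \text{ in }\Omega .
\end{equation}

Near $P$ we have $K=\{x_n\le\psi(x')\}$, with $|\psi|\le|x'|$. The equation $G=0$ shows that, with $N_1=2N+5C_0$,
\begin{equation}\label{psi}
\psi\le-\Psi_0(y),\qquad\text{and}\qquad \psi\ge-N_1|x'|^2\ \text{ if }y\in\overline\Gamma .
\end{equation}
Along the $x_2$-axis, $\psi\le-(A(s)-C_0)r^2$. Since $A\to\infty$, no $C^2$ function touches $\psi$ from below at $0$. This proves (iii).

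By (A), a variational solution $f$ exists when $N$ is large. By (B) and (\ref{outer}), $f$ tends to $0$ at $\partial\Omega_0$. Theorem \ref{T2}(a), with the modulus $r\mapsto r$, shows that $f$ extends continuously to $\partial K\setminus\{P\}$.

\medskip\noindent{\bf Upper bounds.} Let $F=G(x)-(t\mp1)^2$. On $\Sigma$, the upper limit of $F$ as $x\to\partial\Omega$ is nonpositive. At a positive maximum of $F|_\Sigma$ we would have $|\nabla F|\le4$ and $\Delta F-D^2F(\nu,\nu)\ge2N(n-1)-2$. For large $N$ this contradicts Lemma \ref{Comp}(i). Hence $(f\mp1)^2\ge G>0$ in $\Omega$. Since $\Omega$ is connected and $f=0$ on $\partial\Omega_0$, it follows that $|f|<1$.

Next let $\delta\le\epsilon$ and
\[
F=x_n+(N-1)|x|^2-h_\delta(y)-(t-2\sqrt\epsilon)^2 .
\]
On $\Sigma$, the limit of $F$ at $\partial\Omega_0$ is negative, and by (\ref{inside}) its upper limit at $\partial K$ is at most $\delta/4$. At a positive maximum of $F|_\Sigma$ we would have $(t-2\sqrt\epsilon)^2\le2\epsilon$, and so $\frac14\le|\nabla F|\le3$ for large $N$. Since $\nu=\pm\nabla F/|\nabla F|$ there, (\ref{trace}) would give
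\[
\Delta F-D^2F(\nu,\nu)\ge2(N-1)(n-1)-2-CN^{1/4}>3\lambda,
\]
contrary to Lemma \ref{Comp}(i). Therefore $F\le\delta/4$ on $\Sigma$. Letting $\delta\to0$, we find that $f\ne2\sqrt\epsilon$ on the segment in which the positive $x_n$-axis meets $\Omega$. This segment joins $P$ to $\partial\Omega_0$, so
\begin{equation}\label{low}
\limsup_{x_n\downarrow0}f(0,\dots,0,x_n)\le2\sqrt\epsilon .
\end{equation}
None of our requirements on $N$ depends on $\epsilon$. We now fix $N$.

\medskip\noindent{\bf The lower barrier.} Define $Q$ by $8Q=2(n-1)(N_1+2)+\lambda+1$. For small $r_0$ let $t_1=r_0/\sqrt{2n+8}$ and
\[
\cR=\{(x',t): y\in\Gamma,\ |x'|<r_0,\ 0<t<t_1\}.
\]
On $\cR$ set
\[
\chi=\frac{(n+4)(t-t_1)^2-|x'|^2}{r_0^2}-\frac14,\qquad \alpha=3Q\int_s^\infty\frac{d\sigma}{A(\sigma)},
\]
\[
g=(\chi+\alpha)h+Qr^2\cos^22\theta-(N_1+2)|x'|^2 .
\]
The function $g$ extends continuously to $\overline\cR$. In what follows, $o(1)$ tends to zero with $r_0$, uniformly on $\cR$.

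By Lemma \ref{Plane}, $\alpha=o(1)$ and $r^2\cos^22\theta=o(1)(h+r^2)$. Thus, for small $r_0$,
\begin{equation}\label{gup}
g\le(\chi+\tfrac18)h-(N_1+1)|x'|^2 .
\end{equation}
We have $\chi\le\frac14$ everywhere, and $\chi\le-\frac14$ where $|x'|=r_0$ or $t=t_1$. Also $h=0$ at the points of $\overline\cR$ with $y\in\partial\Gamma$. By (\ref{psi}),
\begin{equation}\label{gbdry}
g\le\psi\quad\text{on }\partial\cR\cap\{t>0\}.
\end{equation}

Taking Laplacians in $(x',t)$ and using Lemma \ref{Plane}(iii) and $\Delta\alpha\ge0$, we find
\begin{align*}
\Delta(\chi h)&=\chi\Delta h+r_0^{-2}(10h-4rh_r)\ge o(1),\\
\Delta(\alpha h)&\ge\alpha\Delta h+\frac{6Q}{Ar^2}\,rh_r=12Q\cos2\theta+o(1),\\
\Delta(Qr^2\cos^22\theta)&=8Q-12Q\cos^22\theta .
\end{align*}
Since $o(1)\le\cos2\theta\le1$ on $\cR$, we get $\Delta g\ge\lambda+1+o(1)$.

Where $g>\psi$, (\ref{psi}) and (\ref{gup}) give $|x'|^2\le h\le CAr^2$. At such points $|\nabla g|\le CrA$ and $|D^2g|\le CA$, so both $|\nabla g|$ and $|\nabla g|^2|D^2g|$ are $o(1)$. For small $r_0$, therefore,
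\begin{equation}\label{gsub}
\dv(Tg)>\lambda\quad\text{in }\cR\cap\{g>\psi\}.
\end{equation}

If $(x',t)\in\overline\cR$ and $\psi(x')\le x_n\le g(x',t)$, then $x_n=o(1)|x'|$. By (\ref{psi}) and (\ref{gup}), $o(1)r_0-2\epsilon\le G_\epsilon(x)<0$. We fix $r_0$ small, and then $\epsilon$ small, so that
\begin{equation}\label{choice}
2\sqrt\epsilon<t_1/8,\qquad\text{and}\qquad -t_1/16\le G_\epsilon(x)<0\ \text{ at all such points }x.
\end{equation}

\medskip\noindent{\bf The lower bound.} Let $\eta>0$. By (\ref{outer}) and $\phi\ge0$, Lemma \ref{Comp}(ii) applies to $F=t-G_\epsilon(x)+\eta$. Letting $\eta\to0$, we get $f\ge G_\epsilon$ in $\Omega$. We apply Lemma \ref{Comp}(ii) again, with
\[
U=\{(x,t):(x',t+t_1/8)\in\cR,\ |x_n|<r_0\},\qquad F=x_n-g(x',t+t_1/8)+\eta,
\]
and $O=\Omega_0\times(-2,2)$. On $V$ we have $\psi<x_n<g-\eta$ and $t>f\ge G_\epsilon\ge-t_1/16$. Hence (\ref{gbdry}) and (\ref{choice}) give $V\Subset U\cap O$. By (\ref{gsub}), $\dv(\nabla F/|\nabla F|)=-\dv(Tg)<-\lambda$ in $V$. So $V$ is empty for every $\eta>0$.

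Now let $x=(r,0,\dots,0)$. Since $\chi(0,t_1/4)=1/32$ and $h=Ar^2$ there, we have $g(x',t_1/4)>0>\psi(x')$ for small $r$. Thus $x\in\Omega$, and $(x,t_1/8)\notin V$ means that $f(x)\ge t_1/8$. Therefore
\begin{equation}\label{high}
\liminf_{r\downarrow0}f(r,0,\dots,0)\ge t_1/8>2\sqrt\epsilon .
\end{equation}
Together with (\ref{low}), this completes the proof of Theorem \ref{T1}. \qed

\subsection{No points of discontinuity}\label{Cont}

Assume the hypotheses of Theorem \ref{T2}(a) and suppose $f$ has no limit at $P$. Let $u,w,D,d$ be as in Lemmas \ref{Graph} and \ref{Est}.

Near $0$, the modulus $r+\int_0^1\omega(r\sigma)\,d\sigma$ is comparable with $\omega$. We may therefore assume that $\omega\in C^1(0,\infty)$ and $\omega'>0$. Since $0<\rho\omega'/\omega\le1$,
\[
\frac{\sqrt{\omega'(\rho)}}{\omega(\rho)}\ge\frac{\rho\omega'}{\omega}\,\frac1{\sqrt{\rho\omega}}
=\frac1{\sqrt{\rho\omega}}-2\frac{d}{d\rho}\sqrt{\frac\rho\omega}.
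\]
As $\rho/\omega$ is bounded on $(0,1)$, the hypothesis $I(\omega)=\infty$ gives
\begin{equation}\label{diverge}
\int_0^1\frac{\sqrt{\omega'}}{\omega}\,d\rho=\infty .
\end{equation}

Write $\dv(Tu)=a_{ij}(\nabla u)D_{ij}u$, so that $0<(a_{ij})\le(\delta_{ij})$, and set $\cL=a_{ij}(\nabla\psi)D_{ij}$. The equation for $u$, its derivatives and (\ref{est}) give, in $D$ near $0$,
\begin{equation}\label{Lu}
|\cL u-H(x',u,t)|+d\,|\cL\nabla u|\le C\,\omega(d)^2/d .
\end{equation}
The right side tends to $0$ with $|x'|$, because $\omega(r)=o(\sqrt r)$.

Suppose $\Phi$ is $C^2$ near $X\in D$ and $w-\Phi$ has a local maximum at $X$. Then $\gamma=u-\Phi$, plus a constant, touches $\psi$ from below at $X$. Hence $\nabla\gamma=\nabla\psi$, $\gamma_t=0$ and $\gamma_{tt}\le0$ at $X$. Applying (\ref{curv}) to the graph of $\gamma(\cdot,t)$, we get $\cL\gamma\le-\kappa$. Set $\mu=\frac12(\kappa-|H(0,0)|)>0$. By (\ref{Lu}), for $X$ near $0$,
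\begin{equation}\label{visc}
w-\Phi\text{ has a local maximum at }X\in D\quad\Longrightarrow\quad\cL\Phi(X)\ge\mu .
\end{equation}
Let $\eta=\mu/(8n)$, so that $\cL(\eta|X-X_0|^2)\le\mu/4$ for every $X_0$.

Fix a small $\tau>0$ and set $\tilde u(x',t)=u(x',t-\tau)$ and $v=\tilde u-u$. Near $0$, the function $v$ is nonnegative and of class $C^{1,\omega}$, and it is positive in $D$. Both $v$ and $\nabla v$ vanish at $0$. Since $w$ is nonincreasing in $t$, we have $d(x',t-\tau)\ge d(x',t)$, so the last two bounds in (\ref{est}) also hold for $\tilde u$. Subtracting the two equations and using the monotonicity of $H$, we find a constant $c_0\ge0$ such that
\begin{equation}\label{Lv}
Lv:=a_{ij}(\nabla u)D_{ij}v+b\cdot\nabla v-c_0v\le0\quad\text{in }D\text{ near }0.
\end{equation}
Here $b_k=D_{ij}\tilde u\int_0^1\partial_ka_{ij}(\nabla u+\sigma\nabla v)\,d\sigma$, so $d|b|+d^2|\nabla b|\le C\omega(d)$.

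\medskip\noindent{\bf A first comparison.} We claim that, for some constant $\ell_0>0$,
\begin{equation}\label{first}
w\le\ell_0v\quad\text{near }0 .
\end{equation}
Let $R_1$ be small and let $z$ be the Perron solution of $Lz=0$ in $D\cap B_{2R_1}$ with boundary data $v$. The coefficients of $L$ are locally Lipschitz in $D$. By (\ref{Lv}), $0\le z\le v$, and $z$ takes the positive values $v$ continuously on $D\cap\partial B_{2R_1}$. Every component of $D\cap B_{2R_1}$ reaches this set, since otherwise $w$ would have a local maximum in $D$, contrary to (\ref{visc}). So $z>0$.

For $X\in D\cap B_{R_1}$, the Harnack and Schauder estimates in $B_{d/2}(X)$ give $d|\nabla z|+d^2|D^2z|\le Cz$. Hence
\[
|\cL z|=|\cL z-Lz|\le Cz\,\omega(d)/d^2,
\]
with $C$ independent of $R_1$. Choose $\ell_0$ so that $\ell_0z\ge w$ on the compact set $\partial B_{R_1}\cap\{w\ge\eta R_1^2/4\}$. Given $X_0\in D\cap B_{R_1/2}$, let $\Phi=\ell_0z+\eta|X-X_0|^2$. The upper limit of $w-\Phi$ at the boundary of $D\cap B_{R_1}$ is nonpositive. At a positive maximum we would have $\ell_0z\le w\le Cd\,\omega(d)$, and so
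\[
\cL\Phi\le C\omega(d)^2/d+\mu/4 .
\]
This constant $C$ depends on neither $\ell_0$ nor $R_1$. For small $R_1$ we contradict (\ref{visc}). Thus $w(X_0)\le\ell_0z(X_0)$, which proves (\ref{first}).

\medskip\noindent{\bf The sliding argument.} We now lower the constant $\ell_0$ to zero. Let $X$ and $e\in\R^n$ be small and put $\rho=|e|$. Since $v(X+2e)\ge0$ and $v\in C^{1,\omega}$, there is a constant $C_1>0$ such that
\begin{equation}\label{taylor}
v+e\cdot\nabla v+C_1\rho\,\omega(\rho)\ge\tfrac12v+\rho\,\omega(\rho).
\end{equation}
Set $c=\mu/(8(1+2C_1)^2)$. Let $R$ be a small radius, to be fixed below, and choose $\rho_0\in(0,R)$ with $\ell_0^2\,\omega(\rho_0)^2\le4c\eta R^2$. By (\ref{diverge}), there are $\rho_1\in(0,\rho_0)$ and a function $\zeta$ on $[\rho_1,\rho_0]$ such that
\[
\zeta'=\frac{\sqrt{2c\,\omega'}}{\omega},\qquad\zeta(\rho_1)=0,\qquad\zeta(\rho_0)^2=2\ell_0 .
\]
Let $\ell=\zeta^2$. For $X\in\overline{B_R}$ and $\rho_1\le|e|\le\rho_0$ define
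\begin{equation}\label{Family}
\Phi_e(X)=\ell(\rho)\bigl(v+e\cdot\nabla v+C_1\rho\,\omega(\rho)\bigr)+\frac{c\,v^2}{\omega(\rho)^2}+\eta|X|^2 .
\end{equation}
We claim that $w\le\Phi_e$ for all such $X$ and $e$.

If not, let $(X,e)$ be a point at which $w(X)-\Phi_e(X)$ attains a positive maximum. Since $\Phi_e\ge0$, we have $X\in D$, and so $v(X)>0$. By (\ref{first}) and (\ref{taylor}), $\rho<\rho_0$. Also $|X|<R$, because
\[
w\le\ell_0v\le\frac{cv^2}{\omega(\rho)^2}+\frac{\ell_0^2\,\omega(\rho)^2}{4c}\le\frac{cv^2}{\omega(\rho)^2}+\eta R^2 .
\]
We may assume $e\cdot\nabla v=-\rho|\nabla v|$. Increasing $\rho$ with the direction of $e$ fixed cannot decrease $\Phi_e(X)$. Writing $\omega$ for $\omega(\rho)$, we get
\[
0\le\ell'\bigl(v-\rho|\nabla v|+C_1\rho\omega\bigr)+\ell\bigl(-|\nabla v|+C_1(\rho\omega)'\bigr)-\frac{(\zeta')^2v^2}{\omega}.
\]
This excludes $\rho=\rho_1$, where $\ell=\ell'=0$. So $\ell>0$. Now $(\rho\omega)'\le2\omega$ and
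\[
\ell'v-\frac{(\zeta')^2v^2}{\omega}=2\zeta\zeta'v-\frac{(\zeta'v)^2}{\omega}\le\ell\omega .
\]
It follows that $(\ell+\rho\ell')|\nabla v|\le(1+2C_1)(\ell+\rho\ell')\omega$, and hence
\begin{equation}\label{grad}
2c\,|\nabla v|^2/\omega^2\le\mu/4 .
\end{equation}

Next, (\ref{taylor}) and $\Phi_e<w$ give
\[
\Bigl(\ell+\frac{2cv}{\omega^2}\Bigr)\frac v2+\ell\rho\,\omega(\rho)\le w\le\min\{\ell_0v,\ Cd\,\omega(d)\}.
\]
Thus $\ell+2cv/\omega^2\le2\ell_0$. Considering the cases $\rho\le d$ and $\rho>d$ separately, we also get $\ell\rho\le(2\ell_0+C)d$. Using (\ref{grad}), we conclude that, at $X$,
\begin{align*}
\cL\Phi_e&\le\Bigl(\ell+\frac{2cv}{\omega^2}\Bigr)\cL v+\ell\rho\,|\cL\nabla v|+\frac{2c|\nabla v|^2}{\omega^2}+\frac\mu4\\
&\le2\ell_0(\cL v)^++(2\ell_0+C)\,d\,|\cL\nabla v|+\frac\mu2 .
\end{align*}
The coefficients of $\cL$ do not depend on $t$, and $H(0,-\tau)\le H(0,0)$. Applying (\ref{Lu}) at $(x',t)$ and at $(x',t-\tau)$, we see that $(\cL v)^+$ and $d\,|\cL\nabla v|$ tend to $0$ as $X\to0$ in $D$. Since $\ell_0$ and $C$ do not depend on $R$, we can fix $R$ in advance so that $\cL\Phi_e(X)<\mu$. This contradicts (\ref{visc}) and proves the claim.

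\medskip\noindent{\bf Conclusion.} Take $|e|=\rho_1$. Since $v=o(|X|)$, we obtain
\[
w\le\frac{cv^2}{\omega(\rho_1)^2}+\eta|X|^2\le\tfrac32\eta|X|^2\quad\text{in }\overline{B_r}
\]
for some small $r$. Since $0\in\overline D$, we can choose $X_0\in D$ so close to $0$ that $w-2\eta|X-X_0|^2$ is negative on $\partial B_r$. This function is positive at $X_0$, so it has a local maximum in $D\cap B_r$. But $\cL(2\eta|X-X_0|^2)\le\mu/2$, contrary to (\ref{visc}). Theorem \ref{T2}(a) is proved. \qed

\section{The two-dimensional case}

Assume the hypotheses of Theorem \ref{T2}(b) and suppose $f$ has no limit at $P$. Let $u,w,D$ be as in Lemma \ref{Graph} and write $X=(x,t)\in\R^2$. Let $\mu=\frac12(\kappa-|H(0,0)|)$. Choose $R<1/(4\kappa)$ so that $|\nabla u|,|\nabla\psi|\le\frac12$ and $H(x,u,t)+\kappa\ge\mu$ on $[-R,R]^2$. We shall show that $w=0$ on $[0,r]\times[-R/4,R)$ for some $r>0$. The same argument applies for $x<0$, and together these contradict $0\in\overline D$.

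First, $(T\psi)'\le-\kappa$ in the sense of distributions. Otherwise there are $x_1<x_2$ and $\kappa'\in(0,\kappa)$ with $T\psi(x_2)-T\psi(x_1)>-\kappa'(x_2-x_1)$. We can then choose a circular arc $\gamma$ with $(T\gamma)'=-\kappa'$, $\gamma'(x_1)>\psi'(x_1)$ and $\gamma'(x_2)<\psi'(x_2)$. The function $\psi-\gamma$ has an interior minimum, contrary to (\ref{curv}). Consequently
\begin{equation}\label{flux}
\dv(Tu-T\psi)\ge\mu\quad\text{weakly in }D\cap(-R,R)^2 .
\end{equation}

Next we use Hopf's lemma, as in \cite[\S4]{DDF}. Suppose $w(x,-R/2)>0$ for all small $x>0$. Then $D$ contains a rectangle $(0,r)\times(-R,-R/2)$. There $u$ solves a uniformly elliptic equation, is $C^1$ up to the side $x=0$, and vanishes on that side. By boundary regularity (\cite[Chapters 6 and 9]{GT}), $u$ is $C^2$ up to the open side. For small $\tau>0$, the function $v=u(x,t-\tau)-u(x,t)$ is positive in a smaller rectangle and satisfies (\ref{Lv}) with bounded coefficients. But $v$ and $\nabla v$ vanish on $x=0$, contrary to Hopf's lemma.

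Hence there are arbitrarily small $r>0$ with $w(r,-R/2)=0$. For such $r$, the function $w$ vanishes on both vertical sides of $(0,r)\times(-R/2,R)$. For $-R/2\le t<R$ set
\[
m(t)=\int_0^rw\,dx,\qquad q(t)=\int_0^r\frac{|u_t|\,dx}{\sqrt{1+|\nabla u|^2}},\qquad p(t)=|\{x\in(0,r):w(x,t)>0\}| .
\]
Then $-m'\ge q\ge0$. Also $w(x,t)\le p(t)$, since $|w_x|\le1$ and $w_x=0$ outside $D$. Thus $m\le p^2$.

Let $\chi\ge0$ be smooth with compact support in $(-R/2,R)$. Test (\ref{flux}) on $0<x<r$ with $\chi(t)\min\{1,(w-\delta)^+/\delta\}$. Using $(Tu-T\psi)\cdot\nabla w\ge0$ and letting $\delta\to0$, we get $\mu\int\chi p\,dt\le\int\chi'q\,dt$. So $q'\le-\mu\sqrt m$ in the sense of distributions. Since $m$ is nonincreasing, integrating twice gives
\[
m(t)\ge\mu\sigma^2\sqrt{m(t+2\sigma)}\qquad(-R/2\le t<t+2\sigma<R).
\]
The numbers $m_k=m(-(1+2^{-k})R/4)$ therefore satisfy $m_{k+1}\le C16^km_k^2$, with $C$ independent of $r$, and $m_0\le r^2$. If $r^2\le1/(16C)$, induction gives $m_k\le16^{-k}m_0$. Hence $m(-R/4)=0$, and $w=0$ on $[0,r]\times[-R/4,R)$. This completes the proof of Theorem \ref{T2}. \qed

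\section{The role of corners}\label{Last}

Lancaster and Melin (\cite[\S5]{LM}) suggested that a condition of Concus--Finn type, involving the angle of the corner and the limiting contact angle, might be necessary for continuity at $P$. Theorem \ref{T1} shows that these two quantities cannot decide continuity when $n\ge3$, even under (\ref{curv}). In our example the tangent cone of $\Omega$ at $P$ is a half-space and the graph meets the wall tangentially, just as in Simon's theorem. In the plane, by contrast, Theorem \ref{T2}(b) shows that under (\ref{curv}) the boundary in such an example cannot be $C^1$.

Our theorems leave open only the moduli for which both $I(\omega)=\infty$ and $\limsup_{r\to0}\omega(r)/\sqrt r>0$. For these the error in (\ref{Lu}) need not be small, and we make no claim. Such a modulus exceeds a multiple of $\sqrt r$ along one sequence tending to $0$ and lies below $r\log^3(1/r)$ along another. This cannot happen if, for instance, $\omega(r)/r^{3/4}$ is monotone near $0$.

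\end{document}
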